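\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand\Ga{\Gamma}
\newcommand\mz{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Core{\mathrm{Core}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Maximal half-arc-transitive subgroups]
{Maximal half-arc-transitive subgroups of arc-transitive groups of tetravalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MR Subject Classification 05C25, 05E18, 20B15, 20B25.}

\begin{abstract}
Let $H$ be an arc-transitive group of automorphisms of a connected tetravalent graph, and let $M$ be a half-arc-transitive maximal subgroup of $H$. Li, Xia and Zhou determined the group induced by $H$ on the cosets of $M$ when $H$ is $2$-arc-transitive. We determine it in the remaining case. If $M$ is not normal, the group lies in one of three explicit infinite families, and every member of these families occurs. We also decide exactly which amalgams of stabilizers occur. As an application, the nonabelian simple groups having a tetravalent normal-edge-transitive non-normal Cayley graph are precisely $A_{71}$ and $A_{2^m-1}$ with $m\geq4$.
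\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, graphs are finite, simple, undirected and connected. Let $\Ga$ be a graph with vertex set $V(\Ga)$, and write $\Ga(u)$ for the neighborhood of a vertex $u$. A subgroup of $\Aut(\Ga)$ is \emph{half-arc-transitive}, or \emph{HAT}, if it is transitive on vertices and on edges but not on arcs. Such groups go back to Tutte~\cite{Tutte}. Four is the smallest valency at which the full automorphism group can be HAT, and this case has been studied intensively; see~\cite{MN,SX,Xia,XZZ,Zhou}.

Following Li, Xia and Zhou~\cite{LXZ}, we call $(M,H)$ a \emph{maximal $(\frac12,t)$-pair} of $\Ga$, for an integer $t\geq1$, if $M$ is a HAT maximal subgroup of $H\leq\Aut(\Ga)$ and $H$ is transitive on $t$-arcs but not on $(t+1)$-arcs. Every chain of subgroups from a HAT group up to an arc-transitive group can be refined so as to pass through such a pair. These pairs are therefore the obstructions to be excluded in proving that $\Aut(\Ga)$ is HAT. Their classification is the case $s=\frac12$ of \cite[Problem~1.1]{LXZ}.

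Let $K=\Core_H(M)$ be the kernel of $H$ on the cosets of $M$, and let $\Ga_K$ be the quotient graph whose vertices are the $K$-orbits. We say that $\Ga$ \emph{covers} $\Ga_K$ if the two graphs have the same valency. To our knowledge, the following is the strongest result so far.

\begin{theorem}[{\cite[Theorem~1.3 and Section~3]{LXZ}}]\label{thm:LXZ}
Let $(M,H)$ be a maximal $(\frac12,t)$-pair of a tetravalent graph $\Ga$, let $K=\Core_H(M)$, and let $u\in V(\Ga)$. If $M$ is normal in $H$, then $t=1$ and $|H:M|=2$. Otherwise $K$ is semiregular on $V(\Ga)$, $M_u\cong\mz_2$, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $(t,H/K,M/K,H_u)=(3,A_{72},A_{71},S_4\times S_3)$, and $\Ga$ covers $\Ga_K$.
\item $(t,H/K,M/K,H_u)=(2,S_5,\AGL_1(5),A_4)$, and $\Ga$ covers $\Ga_K$.
\item $t=1$, $M_u^{\Ga(u)}$ is non-normal in $H_u^{\Ga(u)}\cong D_8$, $|V(\Ga_K)|$ is not a power of $2$, and either $\Ga$ covers $\Ga_K$, or $\Ga_K$ is an $r$-cycle and $M/K\cong D_{2r}$.
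\end{enumerate}
Each of these cases occurs.
\end{theorem}

In case (c) the groups $H/K$ and $H_u$ are left undetermined, and one example of each of the two alternatives is given in~\cite{LXZ}. This is the case in which the stabilizers range over an infinite family, so it cannot be settled by the finite search that yields (a) and (b). Our main theorem settles it.

For $j\geq1$, let $D(j)$ be the group of permutations $i\mapsto\pm i+c$ of $\mz_j$. Thus $D(j)\cong D_{2j}$ for $j\geq3$, and $|D(j)|=j$ for $j\leq2$. As $D(2k)$ permutes the $k$ pairs $\{i,i+k\}$, it is a subgroup of $\mz_2\wr S_k$. We denote by $\PSL_2(7)^k.D(2k)$ its full preimage under the natural map $\PGL_2(7)\wr S_k\to\mz_2\wr S_k$. For odd $r\geq3$, let $e(r)$ be the least positive integer $e$ with $2^e\equiv\pm1\pmod r$.

\begin{theorem}\label{thm:main}
Let $(M,H)$ be a maximal $(\frac12,t)$-pair of a tetravalent graph $\Ga$ with $M$ non-normal in $H$, let $K=\Core_H(M)$, and let $u\in V(\Ga)$. Then $M_u\cong\mz_2$, and $(t,H/K,M/K,H_u)$ appears in Table~\ref{tab}. In row~$3$ the graph $\Ga_K$ is an $r$-cycle, and in all other rows $\Ga$ covers $\Ga_K$. Conversely, every row occurs for every value of its parameters.
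\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The non-normal maximal $(\frac12,t)$-pairs}\label{tab}
\begin{tabular}{cclllc}
\toprule
Row&$t$&$H/K$&$M/K$&$H_u$&Parameters\\
\midrule
1&3&$A_{72}$&$A_{71}$&$S_4\times S_3$&\\
2&2&$S_5$&$\AGL_1(5)$&$A_4$&\\
3&1&$\mz_2^{2e}\rtimes D_{2r}$&$D_{2r}$&$\mz_2^e\wr\mz_2$&$r\geq3$ odd, $e=e(r)$\\
4&1&$\PSL_2(7)^k.D(2k)$&$(\mz_7\rtimes\mz_3)^k.D(2k)$&$D_8^k\rtimes\mz_2$&$k\geq1$\\
5&1&$A_{2^m}\wr D(k)$&$A_{2^m-1}\wr D(k)$&order $2^{mk+1}$&$m\geq4$, $k\geq1$\\
\bottomrule
\end{tabular}
\end{table}

In row~3, $D_{2r}$ acts faithfully and irreducibly on $\mz_2^{2e}$, which determines the group. Rows 1 and 2 are taken from Theorem~\ref{thm:LXZ}. The two examples for $t=1$ in~\cite{LXZ} are row~3 with $r=3$ and row~4 with $k=2$.

We also determine the stabilizers for $t=1$. For an edge $\{u,v\}$, the triple $(H_u,H_{uv},H_{\{u,v\}})$ is the \emph{amalgam} of $H$. When $H_u^{\Ga(u)}\cong D_8$, it is a \emph{dihedral amalgam}. By this we mean a triple $(L,B,R)$ of finite groups with $B=L\cap R$, $|L:B|=4$ and $|R:B|=2$, such that $L$ induces $D_8$ on the cosets of $B$ and no nontrivial subgroup of $B$ is normal in both $L$ and $R$. There is then a unique subgroup $P$ with $B<P<L$. Djokovi\'c~\cite{Djokovic} gave presentations for all dihedral amalgams, and the criterion below can be read off from them (see Lemma~\ref{lem:admissible}).

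\begin{theorem}\label{thm:amalgam}
A dihedral amalgam $(L,B,R)$ is the amalgam of $H$ for some maximal $(\frac12,1)$-pair $(M,H)$ of a tetravalent graph with $M$ non-normal in $H$ if and only if $L$ splits over $P$ and $L*_BR$ has no quotient isomorphic to $\mz_2^3$.
\end{theorem}

A Cayley graph of a group $G$ is \emph{normal} if the regular subgroup $G$ is normal in the full automorphism group, and \emph{normal-edge-transitive} if the normalizer of $G$ is edge-transitive. For nonabelian simple $G$ and valency three, the second property implies the first, by a theorem of Praeger~\cite{Praeger}. That this fails for valency four was shown in \cite[Corollary~1.5]{LXZ} by a graph on $A_{71}$. We find all the simple groups for which it fails.

\begin{corollary}\label{cor}
A nonabelian simple group has a tetravalent normal-edge-transitive non-normal Cayley graph if and only if it is isomorphic to $A_{71}$ or to $A_{2^m-1}$ for some $m\geq4$.
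\end{corollary}

Section~\ref{sec:char} shows that only the listed groups arise, Section~\ref{sec:examples} constructs them, and Section~\ref{sec:proofs} assembles the proofs. Our own arguments use no computer. The results quoted from~\cite{DF,LXZ} do, and Lemma~\ref{lem:primitive} depends on the classification of finite simple groups. We do not decide which amalgams go with a prescribed pair $(m,k)$ in row~5.

\section{Preliminaries}

We write $G^\Delta$ for the permutation group induced by $G$ on $\Delta$. Let $\tau$ be an element of a group, and let $a_i$ ($i\in\mz$) be involutions with $a_i^\tau=a_{i+1}$. We call $W[i,j]=\langle a_i,\dots,a_j\rangle$ a \emph{window} of \emph{length} $j-i+1$; a window of length $0$ is trivial. The sequence $(a_i)$ is \emph{concentric of rank $n$} if every window of length $j\leq n$ has order $2^j$. In this situation we put
\[
P=W[1,n],\qquad N=\langle a_i\mid i\in\mz\rangle .
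\]
Let $\ell=n$ if $P$ is abelian, and otherwise let $\ell$ be the least positive integer with $[a_i,a_{i+\ell}]\neq1$. Put $d=n-\ell$.

\begin{lemma}[\cite{Glauberman,MN}]\label{lem:concentric}
For a concentric sequence of rank $n$, we have $d\leq n/3$, and $[a_i,a_j]\in W[i+d,j-d]$ whenever $\ell\leq j-i<n$. A HAT group $H$ of automorphisms of a tetravalent graph contains a concentric sequence with $H_u=P$ and $H=\langle P,\tau\rangle$.
\end{lemma}

Thus $Z:=W[d+1,n-d]$ is an elementary abelian central subgroup of $P$ containing $P'$, and $P$ has exponent at most $4$. A window of length at most $n$ has a translate in $P$ that contains $Z$ or is contained in $Z$. So \emph{every window of length at most $n$ is normal in some window of length $n$}. Each $p\in P$ is uniquely of the form
\[
p=a_1^{\eps_1(p)}\cdots a_n^{\eps_n(p)},\qquad\eps_i(p)\in\F_2 .
\]
If $i\leq d$ or $i>n-d$, then $\eps_i$ is a homomorphism vanishing on $Z$. The \emph{weight} of $p$ is the number of $i$ with $\eps_i(p)=1$.

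\begin{lemma}[{\cite{Djokovic}; see also \cite[Theorem~30]{PSV}}]\label{lem:Djokovic}
Let $(L,B,R)$ be a dihedral amalgam. Then there are involutions $a_1,\dots,a_n$ with $n\geq2$, and elements $x\in L\setminus P$ and $y\in R\setminus B$, such that
\begin{equation}\label{eq:amalgam}
\begin{gathered}
P=\langle a_1,\dots,a_n\rangle,\quad B=\langle a_1,\dots,a_{n-1}\rangle,\quad|\langle a_i,\dots,a_j\rangle|=2^{j-i+1}\ \ (i\leq j),\\
a_i^x=a_{n+1-i}\ \ (1\leq i\leq n),\qquad a_i^y=a_{n-i}\ \ (1\leq i<n).
\end{gathered}
\end{equation}
They can be chosen so that $x^2=1$, or $n$ is odd and $x^2=a_{(n+1)/2}$; and so that $y^2=1$, or $n$ is even and $y^2=a_{n/2}$.
\end{lemma}

We call such a choice of generators \emph{standard}. Put $U=L*_BR$ and $\tau=yx$. Then $a_i^\tau=a_{i+1}$ for $1\leq i<n$, so $a_1,\dots,a_n$ extend to a concentric sequence of rank $n$ in $U$. Since $\tau^x=\tau^{-1}y^2x^2\in N\langle\tau\rangle$, the subgroup $N$ is normal in $U$. The quotient $U/N$ is generated by the images of $x$ and $y$, which have order at most $2$.

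Conversely, groups $L=P\langle x\rangle$ and $R=B\langle y\rangle$ with $|L:P|=|R:B|=2$ that satisfy~\eqref{eq:amalgam} form a dihedral amalgam. Indeed, $L/(B\cap B^x)\cong D_8$, and a $\tau$-invariant subgroup of $B$ lies in $W[j,n-1]$ for $j=1,\dots,n$ in turn, so is trivial.

Call a dihedral amalgam \emph{admissible} if it satisfies the condition in Theorem~\ref{thm:amalgam}.

\begin{lemma}\label{lem:admissible}
For standard generators, $L$ splits over $P$ if and only if $x^2=1$. The amalgam is admissible if and only if $x^2=1$ and at least one of $y^2$ and the $[a_i,a_j]$, $1\leq i<j\leq n$, has odd weight.
\end{lemma}

\begin{proof}
Suppose that $x^2=a_{(n+1)/2}$ and $(xp)^2=1$ with $p\in P$. Then $p^xp=x^2\in Z$, so $p^x\equiv p$ modulo $Z$. Hence $p=bb^xc$ with $b\in W[1,d]$ and $c\in Z$. This gives $x^2=p^xp=c^xc$, whereas $\eps_{(n+1)/2}(c^xc)=0$. The first assertion follows.

Now let $x^2=1$. The group $U$ is generated by $a_1,x,y$, and $U/N$ maps onto $\mz_2^2$. So $U$ maps onto $\mz_2^3$ if and only if some homomorphism $U\to\mz_2$ kills $x$ and $y$ and none of the $a_i$. This happens exactly when $y^2$ and all the $[a_i,a_j]$ have even weight.
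\end{proof}

We call an action of $U$ \emph{biregular} if both $P$ and $R$ act regularly. In such an action a point stabilizer in $L$ is a complement to $P$. No element of $L\setminus P$ centralizes $P$, so $L$ acts faithfully. The next lemma translates our problem into one about biregular actions.

\begin{lemma}\label{lem:translate}
Let $(L,B,R)$ be a dihedral amalgam.
\begin{enumerate}[\rm(a)]
\item If it is the amalgam of $H$ for a maximal $(\frac12,1)$-pair $(M,H)$ with $M$ non-normal, then $U$ has a primitive biregular action on the cosets of $M$ in $H$.
\item Every primitive biregular action of $U$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By connectedness $H$ is a quotient of $U$. By Theorem~\ref{thm:LXZ}, $M_u$ has order $2$ and induces a non-central fixed-point-free involution of $D_8$. This interchanges the two $P$-orbits on $\Ga(u)$, so $M\cap P=1$. As $M$ is vertex- and edge-transitive, $H=ML=MR$. Hence $|H:M|=|L|/2=|P|=|R|$, and both $P$ and $R$ are regular.

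(b) The group $U$ is residually finite, and it acts faithfully and arc-transitively on the infinite tetravalent tree with amalgam $(L,B,R)$; see~\cite{Serre}. Only finitely many elements move a given vertex by distance at most $2$. Choose a normal subgroup $U_0$ of finite index that lies in the kernel of the given action and contains none of these elements except $1$. The quotient of the tree by $U_0$ is a finite simple tetravalent graph, on which $H=U/U_0$ acts with amalgam $(L,B,R)$. This action is faithful, as its kernel lies in $B$ and is normal in $L$ and $R$.

Let $M$ be a point stabilizer of $H$ in the given action. Then $H=ML=MR\neq MB$, so $M$ is HAT. It is maximal, and it is non-normal since its index $2^n$ is not prime.
\end{proof}

The next result follows from the O'Nan--Scott theorem and~\cite{Guralnick}; see \cite[Theorem~2.2]{LMP}.

\begin{lemma}\label{lem:primitive}
Let $G$ be a primitive group on a set $\Omega$ of $2$-power size. Then either $G$ is affine, or $\Omega=\Delta^k$ with $k\geq1$ and $|\Delta|=2^m\geq8$, and $G$ has a unique minimal normal subgroup $T^k$. In the latter case $T$ is $A_{2^m}$ or $\PSL_2(q)$ with $q=2^m-1$ prime, and $G$ is a subgroup of $\mathbf N_{\Sym(\Delta)}(T)\wr S_k$ in product action that is transitive on the $k$ coordinates.
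\end{lemma}

For Corollary~\ref{cor} we also need the following.

\begin{lemma}\label{lem:2at}
Let $\Ga$ be a tetravalent graph and let $u\in V(\Ga)$.
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Theorem~4]{Potocnik}} If $Y\leq\Aut(\Ga)$ is $2$-arc-transitive, then
\[
|Y_u|\in\{12,24,36,72,144,432,11664\}.
\]
The group $Y_u^{\Ga(u)}$ is $A_4$ for the orders $12$ and $36$, and $S_4$ otherwise.
\item {\rm\cite[Theorem~1.1]{DF}} If $\Ga$ is a $2$-arc-transitive non-normal Cayley graph of a nonabelian simple group $G$, then $\Aut(\Ga)$ has an arc-transitive simple normal subgroup $T>G$ such that $(G,T)$ is $(M_{11},M_{12})$ or $(A_{j-1},A_j)$ with $j\in\{24,36,72,144,432,11664\}$.
\end{enumerate}
\end{lemma}

\section{Characterization of maximal \texorpdfstring{$(\frac12,1)$}{(1/2,1)}-pairs}\label{sec:char}

We begin by studying the orbits of windows. The lemma below will be applied both to systems of blocks and to the coordinates of a product action. The double count in its proof is the one behind the averaging theorem for juggling sequences~\cite{BEGW}.

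\begin{lemma}\label{lem:windows}
Let $(a_i)$ be concentric of rank $n$, and let $N\langle\tau^k\rangle$ act on a set $\Delta$ of size $2^m$, where $k\geq1$ and $km\leq n$. Suppose that $N^\Delta$ is nonabelian and that every window of length $n$ is transitive on $\Delta$. Let $w$ be the least integer such that all windows of length $w$ are transitive on $\Delta$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item $\ell+k\leq w\leq km$, and $w=m$ if $k=1$.
\item Every window of length at most $w$ induces a semiregular group on $\Delta$.
\item If $w=km$, the indices $i$ for which $a_i$ is nontrivial on $\Delta$ form one residue class modulo $k$.
\item If $w<\ell+2k$, every intransitive window of length $w-1$ induces an abelian group on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify elements and windows with their images in $\Sym(\Delta)$. For $j\in\mz$, let $\theta(j)$ be the least $\theta\geq0$ such that $a_j$ fixes every orbit of $W[j-\theta,j-1]$. Then $\theta(j)\leq n$ and $\theta(j+k)=\theta(j)$.

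A window $W[i,j]$ of length at most $n$ is normal in a transitive group, so its orbits have equal size. They are the orbits of $W[i,j-1]$ if $\theta(j)\leq j-i$, and are twice as large otherwise. So the binary logarithm of their size is the number of $p\in[i,j]$ with $\theta(p)>p-i$. Taking windows of length $n$, we obtain
\[
m=|\{p\geq i\mid\theta(p)>p-i\}|\qquad\text{for all }i.
\]
Consequently,
\begin{equation}\label{eq:transitive}
W[i,j]\text{ is transitive if and only if }\theta(p)\leq p-i\text{ for all }p>j,
\end{equation}
and so $w=\max\theta$. Summing the formula for $m$ over $k$ consecutive values of $i$ gives
\begin{equation}\label{eq:sum}
\theta(1)+\dots+\theta(k)=km.
\end{equation}
Thus $w\leq km$, with equality if $k=1$, and (c) follows.

Suppose that $w<\ell$. Then each window of length $w$ is abelian and transitive, hence self-centralizing in $\Sym(\Delta)$, and it is centralized by the next generator on either side. So all these windows coincide, and $N$ is abelian, a contradiction. Therefore $w\geq\ell>n/2$.

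By~\eqref{eq:sum}, the indices $j$ with $\theta(j)=w$ now form a single residue class modulo $k$. We call them \emph{long}. Any other index $j$ has $\theta:=\theta(j)\leq n-w\leq d$. The window $W[j-\theta,j]$ is then centralized by $W[j-\ell+1,j-\theta+\ell-1]$, which has length $2\ell-\theta-1\geq w$ and so is transitive. Hence $W[j-\theta,j]$ is semiregular. As it has the same orbits as $W[j-\theta,j-1]$, we conclude that
\begin{equation}\label{eq:short}
a_j\in W[j-\theta(j),j-1]\text{ and }\theta(j)\leq d\quad\text{whenever $j$ is not long.}
\end{equation}
Build up a window of length at most $w$ one generator at a time, from the left. By~\eqref{eq:short}, each step either leaves the group unchanged or doubles both its order and the size of its orbits. This proves (b).

The hypotheses and the number $w$ are unchanged if we reverse the sequence. We call an index \emph{left-long} if it is long for the reversed sequence. Call a pair $i<j$ \emph{critical} if $W[i,j-1]$ and $W[i+1,j]$ are abelian but $W[i,j]$ is not. Every nonabelian window contains a critical pair, and for such a pair $j-i\geq\ell>d$. So $j$ is long by~\eqref{eq:short}, and likewise $i$ is left-long.

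We claim that $j-i\leq w-k$ for a critical pair. The group $C=W[i+1,j-1]$ is elementary abelian and is centralized by $a_i$ and $a_j$. It is intransitive, for otherwise it would contain both. So its length is less than $w=\theta(j)$, and $a_j$ moves some orbit of $C$. By symmetry, so does $a_i$.

Suppose that $j-i>w-k$. A long index $p>j$ has $p-(i+1)\geq j-i+k-1\geq w$, and any other $p>j$ has $\theta(p)\leq d<p-(i+1)$. By~\eqref{eq:transitive}, $W[i+1,j]$ is transitive. So $C$ has two orbits, which are interchanged by $a_i$ and by $a_j$. Then $a_ia_j$ fixes both orbits and centralizes $C$, so it acts on each orbit as an element of $C$. Thus $(a_ia_j)^2=1$, a contradiction. This proves the claim, and (a) follows.

Finally, let $W[i+1,j-1]$ be intransitive with $j-i=w$. Since $W[i+1,j]$ and $W[i,j-1]$ are transitive, $j$ is long and $i$ is left-long. A critical pair $i'<j'$ inside the window therefore has $i'\geq i+k$ and $j'\leq j-k$, whence $\ell\leq w-2k$. This proves (d).
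\end{proof}

The next lemma covers HAT groups as well as arc-transitive ones, as required for Corollary~\ref{cor}.

\begin{lemma}\label{lem:socle}
Let a group $H$ contain a concentric sequence of rank $n$ with $N\trianglelefteq H$ and $|H:N\langle\tau\rangle|\leq2$. Suppose that $H$ acts primitively on a set $\Omega$ with $|\Omega|>1$, and that $P$ is transitive. Then $N^\Omega$ is the socle of $H^\Omega$. If $H^\Omega$ is not affine then, in the notation of Lemma~\ref{lem:primitive}, $T$ is $A_{2^m}$ or $\PSL_2(7)$, and $\tau$ induces a $k$-cycle on the coordinates.
\end{lemma}

\begin{proof}
Note that $|\Omega|$ divides $2^n$. Suppose first that $H^\Omega$ is affine, with socle $V$. The $2$-group $P$ centralizes some nonzero $v\in V$. For $0\leq j<n$, the vector $v^{\tau^j}$ is centralized by $W[1+j,n+j]$, and so by $a_n$. These $n$ vectors span a $\tau$-invariant subspace, because $\dim V\leq n$. This subspace is centralized by $a_n$, and hence by every $a_i$. Thus $\mathbf C_V(N)\neq0$. By irreducibility $N$ centralizes $V$, and so $N^\Omega=V$.

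Now suppose that $H^\Omega$ is not affine, so that $3k\leq mk\leq n$. Let bars denote images in $S_k$. A $2$-subgroup of $S_k$ has order at most $2^{k-1}$, so $\overline{a}_{j+1}\in\overline{W[1,j]}$ for some $j<k$. Then $\overline{W[1,j]}$ is $\tau$-invariant and equals $\overline N$. The window $Z$ has length $n-2d\geq n/3\geq k$, so $\overline Z=\overline N$. In particular, $\overline N$ is abelian.

Suppose that a generator $a_i$ of $Z$ moves some coordinate, and let $O$ be the $N$-orbit of that coordinate. Then $a_i$ is an involution fixing no coordinate in $O$, so it has a fixed point on $\Delta^O$. But it is central in $P$, which is transitive on $\Delta^O$. So it is trivial on $\Delta^O$, a contradiction. Hence $\overline N=1$.

If $T=\PSL_2(q)$, then $P^\Delta$ is a cyclic or dihedral group of order at least $q+1$ and exponent at most $4$, so $q=7$. In either case $T$ consists of the even permutations in $\mathbf N_{\Sym(\Delta)}(T)$. Each $a_i$ is central in a window of length $n$. So on each coordinate it is trivial or a fixed-point-free involution, and is therefore even. Thus $N^\Omega\leq T^k$, and equality holds as $T^k$ is minimal normal.

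If $\tau$ were intransitive on the coordinates, it would have an orbit $O$ of size $k/2$. Lemma~\ref{lem:windows}\,(a), applied to the action of $N\langle\tau\rangle$ on $\Delta^O$, would give $mk/2>\ell>n/2$, which is impossible.
\end{proof}

For the rest of this section, $(L,B,R)$ is a dihedral amalgam with standard generators, $U$ has a primitive biregular action on $\Omega$, and $G=U^\Omega$. Thus $|\Omega|=2^n$, and $x^2=1$ by Lemma~\ref{lem:admissible}.

\begin{lemma}\label{lem:affine}
If $G$ is affine, then $P$ is the socle of $G$, and for some odd $r\geq3$ and $e=e(r)$ we have $G\cong\mz_2^{2e}\rtimes D_{2r}$ and $L\cong\mz_2^e\wr\mz_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:socle} the socle is $N^\Omega$, which has order $2^n$ and so equals $P$. A point stabilizer is a quotient of $U/N$, so it is generated by two elements of order at most $2$. It is faithful and irreducible in dimension $n\geq2$, so it is nontrivial and has no nontrivial normal $2$-subgroup. Hence it is $D_{2r}$ with $r\geq3$ odd.

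The faithful absolutely irreducible representations of $D_{2r}$ in characteristic $2$ have degree $2$, and they are permuted transitively by $\Aut(D_{2r})$. Their field of definition is $\F_2(\zeta+\zeta^{-1})=\F_{2^e}$, where $\zeta$ is a primitive $r$th root of unity. So $n=2e$, and $G$ is determined by $r$. Finally, the involution $x$ reverses the basis $a_1,\dots,a_{2e}$ of $P$.
\end{proof}

Assume from now on that $G$ is not affine, and use the notation of Lemma~\ref{lem:primitive}. Then $n=mk$, and Lemma~\ref{lem:windows} applies to each coordinate. In particular,
\begin{equation}\label{eq:kd}
k\leq d.
\end{equation}
The group $G/T^k$ is a quotient of $U/N$, and it embeds in $\mathbf N_{\Sym(\Delta)}(T)/T\wr S_k=\mz_2\wr S_k$. So it acts on $k$ pairs of points, and the stabilizer of a coordinate acts on the corresponding pair through the sign on that coordinate. As $\tau$ induces a $k$-cycle, which is inverted by $y$, the group induced on the coordinates is $D(k)$.

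\begin{lemma}\label{lem:alternating}
If $m\geq4$, then $G\cong A_{2^m}\wr D(k)$.
\end{lemma}

\begin{proof}
Here $T=A_{2^m}$. It suffices to show that the stabilizer of a coordinate induces only even permutations on it. For then $G/T^k$ has two orbits on the $2k$ points, and $G$ is conjugate to $A_{2^m}\wr D(k)$ in $S_{2^m}\wr S_k$.

View $U/N$ as a quotient of the infinite dihedral group, whose rotation subgroup is transitive on the coordinates. The stabilizer of a coordinate contains a reflection, and so is generated by reflections. Hence we need only show that if $\rho\in\{x,y\}$ fixes a coordinate $\Delta$, then $\rho$ is even on $\Delta$.

Let $w$ be as in Lemma~\ref{lem:windows}. By~\eqref{eq:amalgam}, $\rho$ normalizes a window of length $w$ or $w-1$ that contains $\rho^2$. Let $W$ be the group induced on $\Delta$ by this window. It consists of even permutations, and it is semiregular with at most two orbits. So either $|W|\geq16$, or $m=4$, $|W|=8$ and the window is intransitive of length $w-1$. In the second case $w\leq4k<\ell+2k$, so $W\cong\mz_2^3$ by Lemma~\ref{lem:windows}\,(d).

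Suppose that $\rho$ is odd on $\Delta$, and let $Y=\langle W,\rho^\Delta\rangle$. Then $|Y:W|=2$, and $Y$ has exponent at most $8$. A semiregular permutation of order dividing $8$ on $2^m\geq16$ points is even. So some $z\in Y\setminus W$ fixes a point, and $z^2=1$ as $W$ is semiregular. Since $z$ is odd, its number of fixed points is $2$ modulo $4$. The group $\mathbf C_W(z)$ is semiregular on these points, so $|\mathbf C_W(z)|=2$.

Centralizer orders do not increase on passing to a quotient, so $|\mathbf C_{W/W'}(z)|\leq2$. The elementary abelian group $W/W'$ therefore has rank at most $2$. Thus $W$ is generated by two involutions and has exponent at most $4$. This gives $|W|\leq8$ and $W\not\cong\mz_2^3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:psl}
If $m=3$, then $G\cong\PSL_2(7)^k.D(2k)$ and $L\cong D_8^k\rtimes\mz_2$.
\end{lemma}

\begin{proof}
As $n=3k$ and $\ell\geq2k$, Lemma~\ref{lem:windows}\,(a) gives $\ell=2k$ and $w=3k$ on every coordinate. By Lemma~\ref{lem:windows}\,(c), and since $\tau$ permutes the coordinates cyclically, we may label them $\Delta_j$ ($j\in\mz_k$) so that $a_i$ acts only on $\Delta_i$. Then $P=Q_1\times\dots\times Q_k$, where $Q_j=\langle a_j,a_{j+k},a_{j+2k}\rangle\cong D_8$ is regular on $\Delta_j$ and has center $\langle a_{j+k}\rangle$. Moreover, $y$ maps $\Delta_j$ to $\Delta_{-j}$.

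Suppose that $y^2\neq1$. Then $k=2j$ is even, $y^2=a_{j+k}$, and $y$ fixes $\Delta_j$ and interchanges $a_j$ with $a_{j+2k}$. So $\langle Q_j,y\rangle$ induces a group of order $16$ on $\Delta_j$, and a point stabilizer is a complement to $Q_j$. The first paragraph of the proof of Lemma~\ref{lem:admissible}, with $n=3$, shows that no complement exists. Hence $y^2=1$. It follows that $y$ inverts $\tau$, and that $a_i^y=a_{n-i}$ for all $i\in\mz$.

Put $\Delta=\Delta_0$, $b_i=a_{ik}$ and $\rho=y\tau^k$, and identify these elements and $y$ with their actions on $\Delta$. Then $\rho^2=1$, $b_i^y=b_{3-i}$ and $b_i^\rho=b_{4-i}$. The stabilizer of the coordinate $\Delta$ induces the group $\langle b_1,\rho,y\rangle$. The subgroup $S=\langle b_1,\rho\rangle\cong D_{16}$ contains the regular group $Q=\langle b_1,b_2,b_3\rangle$, so we may identify $\Delta$ with $\mz_8$ and $S$ with $D(8)$.

Let $\mathcal Y$ be the set of involutions in $\Sym(\Delta)$ that interchange $b_1$ and $b_2$ by conjugation and interchange the two orbits of $\langle b_1,b_2\rangle$. Then $y\in\mathcal Y$, because $R$ is transitive on $\Delta$. An element of $\mathcal Y$ is determined by the image of one point, so $|\mathcal Y|\leq4$. Also $\mathcal Y\cap S=\emptyset$, as $b_2$ is central in $S$.

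A Sylow $2$-subgroup of $\PGL_2(7)$ acts on the projective line as $D(8)$, and it is a maximal subgroup. So $S$ is maximal in a copy $J$ of $\PGL_2(7)$ in $\Sym(\Delta)$, and $Q=S\cap J'$. The normalizer of $\langle b_1,b_2\rangle$ in $J'\cong\PSL_2(7)$ is isomorphic to $S_4$, and it contains two involutions that interchange $b_1$ and $b_2$. Each generates with $\langle b_1,b_2\rangle$ a Sylow $2$-subgroup of $J'$, which is regular. So both lie in $\mathcal Y$.

The permutation $\mu\colon i\mapsto5i$ normalizes $S$. It fixes four points, so it does not lie in the self-normalizing subgroup $J$ of $\Sym(\Delta)$. Thus $J^\mu$ is a second copy of $\PGL_2(7)$ containing $S$, and $J\cap J^\mu=S$. It supplies two further elements of $\mathcal Y$. Therefore $y$ lies in $J'$ or $(J^\mu)'$, and $\langle b_1,\rho,y\rangle\cong\PGL_2(7)$.

It follows that $T=\PSL_2(7)$. Moreover $y$ is even and $\rho$ is odd on $\Delta$, so $\tau^k$ is odd on $\Delta$. Hence $\tau$ acts on the $2k$ points as a $2k$-cycle, inverted by $y$, and $G/T^k=D(2k)$.
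\end{proof}

\section{Examples}\label{sec:examples}

By Lemma~\ref{lem:translate}\,(b), it suffices to construct primitive biregular actions. We first treat row~3 of Table~\ref{tab}.

\begin{example}\label{ex:affine}
Let $r\geq3$ be odd, and put $e=e(r)$ and $n=2e$. Let $f\in\F_2[X]$ be the polynomial of degree $n$ whose roots are the Galois conjugates of $\zeta$ and $\zeta^{-1}$, for a primitive $r$th root of unity $\zeta$. It is palindromic, so $V=\F_2[X]/(f)$ has linear involutions
\[
x\colon X^i\mapsto X^{n+1-i},\qquad g\colon X^i\mapsto X^{n-i}\qquad(i\in\mz).
\]
Let $a_i$ be the translation by $X^i$, and let $y=ga_n$. Then $y^2$ is the translation by $1+X^n$, which lies in $B=\langle a_1,\dots,a_{n-1}\rangle$. So~\eqref{eq:amalgam} holds. Since $y$ interchanges the two $B$-orbits, the action on $V$ is biregular.

As $gx$ is multiplication by $X$, we have $\langle x,g\rangle\cong D_{2r}$. Every composition factor of $V$ is faithful, and so has dimension $2e$. Thus $V$ is irreducible, and the action is primitive with image $\mz_2^{2e}\rtimes D_{2r}$.\qed
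\end{example}

For nonabelian $P$ we let the amalgam act on $P$ itself. Actions of this kind, in which the shift of a concentric group is extended to a permutation of that group, have been used to construct HAT groups in~\cite{Xia,XZZ,Zhou}. Here the extension must come from a regular action of $R$, and the point is to choose it so that the result is primitive.

\begin{lemma}\label{lem:construction}
If $(L,B,R)$ is admissible and $P$ is nonabelian, then $U$ has a primitive biregular action.
\end{lemma}

\begin{proof}
Take standard generators, so that $x^2=1$. For $\ell\leq j<n$, define $c_j=\sum_sc_{j,s}X^s\in\F_2[X]$ by
\[
[a_i,a_{i+j}]=\prod_{s=d}^{j-d}a_{i+s}^{c_{j,s}}.
\]
Conjugation by $x$ shows that $c_{j,s}=c_{j,j-s}$. Let $\lambda$ be least such that $c_{j,\lambda}=1$ for some $j$, and let $j_0$ be the least such $j$. Put $\kappa=n-1-j_0$, so that $\kappa<d$, and let
\[
E=\sum_{i=0}^{\kappa}E_iX^i,\qquad E_i=c_{j_0+i,\lambda}.
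\]
Note that $E_0=1$. Let $c$ be a nonzero member of $\{c_j\}$, chosen with $c(1)=1$ if possible.

\smallskip
\emph{Step 1: there is a palindromic polynomial $f=\sum_{i=0}^nf_iX^i$ such that}
\begin{enumerate}[\rm(i)]
\item $Ef\equiv1\pmod{X^d}$;
\item \emph{if $n$ is even, then $y^2=a_{n/2}^{f_{n/2}}$;}
\item \emph{$f$ and $c$ are coprime.}
\end{enumerate}

Conditions (i) and (ii) prescribe $f_0=1,f_1,\dots,f_{d-1}$ and the middle coefficient, if there is one. They leave free the $\nu=\lceil n/2\rceil-d$ coefficients $f_i$ with $d\leq i<n/2$. Put $\xi=X+X^{-1}$, and write $f=X^{n/2}F(\xi)$ if $n$ is even, and $f=X^{(n-1)/2}(1+X)F(\xi)$ if $n$ is odd. By varying the free coefficients we can add to $F$ any polynomial $\xi F_1(\xi)$ in the first case, and any $F_1(\xi)$ in the second, subject to $\deg F_1<\nu$.

By the symmetry of its coefficients, $c=X^s(1+X)^\delta C(\xi)$ with $C(0)=1$ and $2\deg C\leq n-1-2d<2\nu$. So we can arrange that $F\equiv1\pmod C$. Then $f$ is coprime to $C(\xi)$ in $\F_2[X^{\pm1}]$. If $\delta>0$, then all commutators have even weight, by the choice of $c$. Lemma~\ref{lem:admissible} then gives $y^2=a_{n/2}$, and so $f(1)=f_{n/2}=1$. This proves (iii).

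\smallskip
\emph{Step 2: the action.}
Let $h=a_n\prod_{1\leq i<n/2}a_i^{f_i}$, which lies in $P\setminus B$. On the set $\Omega=P$, let $P$ act by right multiplication and $x$ by conjugation, and let $y$ act by
\[
b\cdot y=hb^y,\qquad(hb)\cdot y=y^2b^y\qquad(b\in B).
\]
The resulting action of $R$ is its regular action, transported by the bijection $b\mapsto b$, $yb\mapsto hb$. So we have a biregular action of $U$. The elements $g=yh^{-1}$ and $\pi=gx$ fix the point $1$.

Suppose that the action has a system $\Delta$ of $2^m$ blocks with $1\leq m<n$. The block containing $1$ is a subgroup $S$ of $P$, namely the stabilizer in $P$ of that block, and $S\cdot\pi=S$.

\smallskip
\emph{Step 3: $N^\Delta$ is not abelian.}
Otherwise $N^\Delta$ is a regular elementary abelian group. It is then isomorphic to $\F_2[X^{\pm1}]/I$ for a proper ideal $I$, with $a_i$ corresponding to $X^i$. Clearly $c\in I$. The element $g^2=y^2(h^{-1})^yh^{-1}$ lies in $N$ and fixes a block, so it is trivial on $\Delta$. Since $y^2$ commutes with $a_0=a_n^{y^{-1}}$, we have $a_n^y=a_0$. Hence $g^2$ corresponds to $f$, by (ii). So $f\in I$, contrary to (iii).

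\smallskip
\emph{Step 4: the final contradiction.}
By Step~3 and Lemma~\ref{lem:windows} with $k=1$, we have $m>\ell$, and the windows of length $m$ are regular on $\Delta$. Hence $S\cap Z=1$, and every element of $S$ squares to $1$. Also $W[1,n-1]$ and $W[2,n]$ are transitive on $\Delta$, so neither contains $S$. That is, neither $\eps_n$ nor $\eps_1$ vanishes on $S$.

For $p\in P$ we have $p^2=\prod_{i<j}[a_i,a_j]^{\eps_i(p)\eps_j(p)}$. By the choice of $\lambda$, this gives
\[
\eps_{1+\lambda}(p^2)=\eps_1(p)\varphi(p),\qquad\text{where }\varphi=\sum_{i=0}^\kappa E_i\,\eps_{n-\kappa+i}.
\]
The map $\varphi$ is a homomorphism, and $S$ is generated by its elements $p$ with $\eps_1(p)=1$. So $\varphi$ vanishes on $S$.

Write $p\in P$ as $p=h^\eta b$ with $\eta=\eps_n(p)$ and $b\in B$. Then $p\cdot g\equiv b^yh^\eta$ modulo $Z$. For $1\leq i<d$ we have $\eps_i(h)=f_i$ and $\eps_{n-i}(h)=0$, and so
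\[
\eps_{n+1-i}(p\cdot\pi)=\eps_i(p\cdot g)=\eps_{n-i}(p)+f_i\,\eps_n(p).
\]
By induction on $i$, it follows that
\[
\eps_{n-i}(p)=\sum_{j=0}^if_j\,\eps_n(p\cdot\pi^{i-j})\qquad(0\leq i<d).
\]
Substituting this into $\varphi$ and using (i), we obtain $\varphi(p)=\eps_n(p\cdot\pi^\kappa)$. So $\eps_n$ vanishes on $S\cdot\pi^\kappa=S$, a contradiction. Hence the action is primitive.
\end{proof}

We can now realize rows 4 and 5, starting with $k=1$.

\begin{example}\label{ex:simple}
Let $m\geq3$. Let $P\cong D_8\times\mz_2^{m-3}$ be generated by involutions $a_1,\dots,a_m$ that commute pairwise, except that
\[
[a_1,a_m]=\begin{cases}a_{(m+1)/2}&\text{if $m$ is odd,}\\a_{m/2}\,a_{m/2+1}&\text{if $m$ is even.}\end{cases}
\]
Adjoin $x$ and $y$ as in~\eqref{eq:amalgam}, with $x^2=1$, with $y^2=1$ for odd $m$, and with $y^2=a_{m/2}$ for even $m$. This amalgam is admissible and has $d=1$. Lemma~\ref{lem:construction} gives a primitive biregular action. It is not affine by Lemma~\ref{lem:affine}, and $k=1$ by~\eqref{eq:kd}. By Lemmas~\ref{lem:alternating} and~\ref{lem:psl}, its image is $A_{2^m}$ if $m\geq4$, and $\PGL_2(7)$ if $m=3$.\qed
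\end{example}

\begin{example}\label{ex:product}
Let $k\geq2$. Denote the generators in Example~\ref{ex:simple} by $b_1,\dots,b_m,x_1,y_1$, the set on which they act by $\Delta$, the group they induce by $G_1$, and its socle by $T$. We define permutations of $\Delta^k$. For $1\leq i\leq m$ and $1\leq j\leq k$, let $a_{(i-1)k+j}$ act as $b_i$ on the $j$th coordinate and trivially on the others. Let
\begin{align*}
x&\colon(\delta_1,\dots,\delta_k)\mapsto(\delta_k^{x_1},\dots,\delta_1^{x_1}),\\
y&\colon(\delta_1,\dots,\delta_k)\mapsto(\delta_{k-1}^{x_1},\dots,\delta_1^{x_1},\delta_k^{y_1}).
\end{align*}
Then~\eqref{eq:amalgam} holds with $n=mk$, and $x^2=1$ and $y^2\in B$. The group $P$ is regular. So is $R$, because $\langle b_1,\dots,b_{m-1},y_1\rangle$ is regular on $\Delta$.

Let $G=\langle P,x,y\rangle\leq G_1\wr S_k$. The element $\tau=yx$ permutes the coordinates cyclically, and $\tau^k$ acts on the last one as $y_1x_1$. So the stabilizer of the last coordinate induces $G_1$ on it. As $a_k$ acts on that coordinate only, $G$ contains $T^k$. Since $T$ is primitive and not regular, $G$ is primitive with socle $T^k$. By Lemmas~\ref{lem:alternating} and~\ref{lem:psl}, $G\cong A_{2^m}\wr D(k)$ if $m\geq4$, and $G\cong\PSL_2(7)^k.D(2k)$ if $m=3$.\qed
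\end{example}

Our last example gives the Cayley graphs in Corollary~\ref{cor}.

\begin{example}\label{ex:cayley}
Take the action in Example~\ref{ex:simple} with $m\geq4$. Combine it with the homomorphism $U\to\mz_2$ that kills $P$ but neither $x$ nor $y$. This gives a homomorphism from $U$ to $H=A_{2^m}\times\mz_2$, which is onto because $N$ maps onto $A_{2^m}\times1$. We identify $L$ and $R$ with their images. Let $\Ga$ be the graph on the right cosets of $L$ in $H$ in which $Lg_1$ and $Lg_2$ are adjacent when $g_2g_1^{-1}\in LyL$. It is connected.

The only nontrivial normal $2$-subgroup of $H$ is $1\times\mz_2$, and it meets $L$ trivially. So $H$ is faithful on $\Ga$, and $y$ normalizes neither $P$ nor $L$. The $y$-invariant group $L\cap L^y$ therefore equals $B$, and $\Ga$ is tetravalent.

Let $G=A_{2^m-1}\times1$. Then $G\cap L=G\cap P=1$ and $|G||L|=|H|$, so $\Ga$ is a Cayley graph of $G$. It is non-normal, as $G$ is not normal in $H$. The group $M=A_{2^m-1}\times\mz_2$ normalizes $G$, and it is edge-transitive because $H=MR$.\qed
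\end{example}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:LXZ}, we may assume that $t=1$ and $H_u^{\Ga(u)}\cong D_8$. By Lemma~\ref{lem:translate}\,(a), $H/K$ is the image of a primitive biregular action with point stabilizer $M/K$. Lemmas~\ref{lem:affine}, \ref{lem:alternating} and~\ref{lem:psl} give rows 3, 5 and 4 respectively.

In row~3 the subgroup $KP$ is normal in $H$. It has the same orbits on $V(\Ga)$ as $K$, and $P$ has two orbits on $\Ga(u)$. So $\Ga_K$ has valency at most $2$. Since it has $|H:KL|=r$ vertices, it is an $r$-cycle. In rows 4 and 5 the group $M/K$ is not dihedral, so $\Ga$ covers $\Ga_K$ by Theorem~\ref{thm:LXZ}\,(c).

The converse follows from Lemma~\ref{lem:translate}\,(b) and Examples~\ref{ex:affine}, \ref{ex:simple} and~\ref{ex:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
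By Lemma~\ref{lem:translate}, we must show that $U$ has a primitive biregular action if and only if the amalgam is admissible. Suppose that such an action exists, with point stabilizer $U_\omega$. Then $U_\omega\cap L$ is a complement to $P$. The group $U_\omega$ is vertex- and edge-transitive on the tetravalent tree, with vertex stabilizer of order $2$. So it is generated by two elements. If $U$ mapped onto $\mz_2^3$, then $U_\omega$ would lie in a subgroup of index $2$. This is impossible, as $U_\omega$ is maximal of index $2^n\geq4$.

Conversely, let the amalgam be admissible. If $P$ is nonabelian, apply Lemma~\ref{lem:construction}. If $P$ is abelian, then Lemma~\ref{lem:admissible} shows that $n$ is even, $x^2=1$ and $y^2=a_{n/2}$, so the amalgam is determined by $n$. For $r=2^{n/2}+1$ we have $e(r)=n/2$. The amalgam in Example~\ref{ex:affine} for this $r$ is admissible by the previous paragraph, so it is the given one.
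\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The graphs exist by \cite[Corollary~1.5]{LXZ} and Example~\ref{ex:cayley}. Conversely, let $\Ga$ be such a Cayley graph of a nonabelian simple group $G$. Put $A=\Aut(\Ga)$ and $M=\mathbf N_A(G)$, and let $u\in V(\Ga)$. Then $M=G\rtimes M_u<A$, and $M_u$ is faithful on $\Ga(u)$. Since $M$ is edge-transitive, $M_u$ is transitive on $\Ga(u)$ or has two orbits of size $2$. So it contains an involution $z$ that acts on $\Ga(u)$ as a double transposition.

Suppose first that $A$ is $2$-arc-transitive, and take $T$ from Lemma~\ref{lem:2at}\,(b). As $|T_u|=|T:G|$ is divisible by $3$ and $\Ga$ is connected, the transitive group $T_u^{\Ga(u)}$ has order divisible by $3$. So $T$ is $2$-arc-transitive. Since $G$ is maximal in $T$, we have $M\cap T=G$, and hence $z\notin T$. Thus $Y=T\langle z\rangle$ satisfies $|Y_u|=2|T_u|$ and $Y_u^{\Ga(u)}=T_u^{\Ga(u)}$. By Lemma~\ref{lem:2at}\,(a), this forces $|T_u|=72$, and so $G\cong A_{71}$.

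Now suppose that $A$ is not $2$-arc-transitive, so that $A_u$ is a $2$-group. Choose $H\leq A$ with $M$ maximal in $H$, and let $\Omega$ be the set of cosets of $M$ in $H$. If $G$ lay in the kernel on $\Omega$, it would be the last term of the derived series of that kernel, and so normal in $H$. Hence $G$ is faithful on $\Omega$. It follows that $|H_u:M_u|=|\Omega|\geq8$ and $|H_u|\geq16$. So either $H$ is HAT, or $H_u^{\Ga(u)}\cong D_8$.

In both cases Lemmas~\ref{lem:concentric} and~\ref{lem:Djokovic} provide a concentric sequence with $N\trianglelefteq H$ and $|H:N\langle\tau\rangle|\leq2$. We claim that $P$ is transitive on $\Omega$. In the first case $P=H_u$, and this is clear. In the second case it holds unless $M_u\leq P$. But then $M$ would be HAT, and Lemma~\ref{lem:translate}\,(a) would give $M_u\cap P=1$, a contradiction.

By Lemma~\ref{lem:socle}, $N^\Omega$ is the socle of $H^\Omega$, and $H/N$ is solvable. As $H^\Omega$ is not solvable, its socle is $T^k$ with $T=A_{2^m}$ or $\PSL_2(7)$. The only nonabelian composition factor of the point stabilizer $M^\Omega$ is $G$, and it occurs once. Hence $k=1$, $T=A_{2^m}$ and $G\cong A_{2^m-1}$.

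It remains to exclude $m=3$. In that case Lemma~\ref{lem:windows}\,(a) gives $\ell\leq2$, so $n\leq3$. As $|H_u|=8|M_u|\geq16$, we must have $H_u^{\Ga(u)}\cong D_8$ and $|M_u|=2$. Then $(M,H)$ is a maximal $(\frac12,1)$-pair for which $H^\Omega$ has socle $A_8$, contrary to Theorem~\ref{thm:main}.
\end{proof}

\end{document}
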